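\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\Pk}{\mathcal P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Mixing for supercritical stochastic fluid equations]{Exponential Mixing for Leray--Hopf Solutions of Stochastic Hall-MHD and Supercritical Navier--Stokes Equations}
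\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $3$-dimensional stochastic Hall-MHD system, and the stochastic Navier--Stokes equations in any dimension with dissipation $(-\Delta)^\alpha$ for any $\alpha>0$, or even $\log^\beta(1+|\nabla|)$ with $\beta>1$. The noise is non-degenerate, and it may be non-linear and infinitely smooth in space. We prove that Markov families of Leray--Hopf martingale solutions exist, and that each of them has a unique invariant measure, mixes exponentially in total variation, and is strong Feller at regular points in the topology of $L^2$. We also show that every Leray--Hopf martingale solution is almost surely regular on an open set of times of positive lower density. For Hall-MHD, and for $\alpha<(d+2)/6$, the energy controls no norm in which the equation is known to be locally well-posed, so the arguments used for the $3$-D Navier--Stokes equations do not apply. We replace them with a log-Harnack inequality between a regular solution and an arbitrary weak one.
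\end{abstract}
\maketitle

\section{Introduction}

A basic assumption in the statistical theory of fluids is that a randomly forced flow forgets its initial state. For the $2$-dimensional Navier--Stokes equations this is a theorem, both for non-degenerate noise \cite{FM95} and for very degenerate noise \cite{HM06}, and unique ergodicity persists for any positive fractional power of the Laplacian \cite{CGV14}. In three dimensions one has to work with weak martingale solutions \cite{FG95}, for which no uniqueness theorem is available. Da Prato and Debussche \cite{DD03} nevertheless constructed a strong Feller and uniquely ergodic transition semigroup; see also \cite{DO06,Oda07}. Flandoli and Romito \cite{FR08} constructed Markov selections and proved that all of them are strong Feller for suitable noise. Romito \cite{Rom08,Rom09} proved exponential convergence to equilibrium for selections that obey an almost sure energy inequality, and mildly degenerate noise was treated in \cite{RX11}. Outside the Leray--Hopf class there are infinitely many ergodic stationary solutions \cite{HZZ22}.

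The $3$-dimensional theory rests on a numerical fact. The energy inequality controls the $H^1$ norm at most times, and the equation is locally well-posed in $H^1$. A weak solution therefore keeps returning to a regime where it is strong. In dimension $d$, with dissipation $(-\Delta)^\alpha$, the energy controls $H^\alpha$ while the critical space is $H^{d/2+1-2\alpha}$, so this mechanism is lost when $\alpha<(d+2)/6$. This includes the usual Navier--Stokes equations for $d\ge5$, and the $3$-dimensional equations with $\alpha<5/6$. For $d=3$ and $\alpha<1/3$ convex integration produces non-unique Leray--Hopf solutions \cite{CDD18,DeR19}; see \cite{RS21} for non-uniqueness in law with noise.

The same obstruction occurs in the $3$-dimensional Hall-MHD system, where the critical space for the magnetic field is $H^{3/2}$; see the discussion in \cite{JS26}. This system is moreover quasilinear. Its weak solutions, local strong solutions and weak-strong uniqueness were studied in \cite{ADFL11,CDL14,DS14}. Yamazaki constructed martingale solutions and Markov selections \cite{Yam17,Yam19} and studied irreducibility \cite{Yam20}. To our knowledge, neither the strong Feller property nor unique ergodicity has been obtained for the $3$-dimensional Hall-MHD system, or for the Navier--Stokes equations with $d\ge3$ and $\alpha<(d+2)/6$.

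Here we prove both properties, with an exponential mixing rate, in all these cases. We use no regularity of the weak solution beyond its energy inequality. When this inequality holds almost surely, with the stochastic integral written out, it survives any equivalent change of probability. We use such a change to make the weak solution follow a regular one, by a feedback acting on more and more Fourier modes. The distance between the two becomes arbitrarily small in a fixed time, while the entropy of the change of measure stays bounded.

Several ingredients are borrowed. Feedback on a fixed number of modes, combined with Girsanov's theorem, is the asymptotic coupling method \cite{Hai02,Mat02,GMR17,BKS20}. The derivation of Harnack inequalities from a coupling by change of measure comes from \cite{ATW06,Wan13}, and an asymptotic log-Harnack inequality for the $2$-D Navier--Stokes equations is in \cite{Xu11}. Acting on growing frequency ranges over summable time intervals is the method of Lebeau and Robbiano \cite{LR95}, used in feedback form in \cite{CN17,Xia20}. To obtain the almost sure energy inequality for non-linear noise, we carry the stochastic integral through the Skorokhod representation as an extra variable, as Chen and Dong \cite{CD24} do for the local energy inequality. The new point is that a finite-time coupling can be carried out between a regular solution and an arbitrary Leray--Hopf solution, at any distance from it and for any degree of supercriticality.

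\subsection{Main results}
We work on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with divergence-free fields of zero mean. The first model is
\begin{equation}\label{NS}
\dd u+\big(\operatorname{div}(u\otimes u)+a(|\nabla|)u+\nabla p\big)\dd t=f\,\dd t+\sigma(u)\,\dd W,\qquad d\ge2,
\end{equation}
where $a:[1,\infty)\to(0,\infty)$ is non-decreasing and $a(r)\le C_ar^2$. The second is the Hall-MHD system for $u=(v,b)$ on $\mathbb T^3$:
\begin{equation}\label{Hall}
\left\{\begin{aligned}
&\dd v+\big(v\cdot\nabla v-b\cdot\nabla b-\nu\Delta v+\nabla p\big)\dd t=f_1\,\dd t+\sigma_1(u)\,\dd W,\\
&\dd b+\big(v\cdot\nabla b-b\cdot\nabla v+\kappa\nabla\times((\nabla\times b)\times b)-\eta\Delta b\big)\dd t=f_2\,\dd t+\sigma_2(u)\,\dd W,
\end{aligned}\right.
\end{equation}
with $\nu,\eta>0$ and $\kappa\in\mathbb R$. For \eqref{Hall} we put $C_a=\min(\nu,\eta)$ and $a(r)=C_ar^2$. In both cases $W$ is a cylindrical Wiener process on $\ell^2$.

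Let $H$ be the space of divergence-free, mean-zero $L^2$ fields, or of pairs of such fields for \eqref{Hall}. Both models take the form
\begin{equation}\label{eq}
\dd u+\big(Au+B(u)\big)\dd t=f\,\dd t+\sigma(u)\,\dd W,
\end{equation}
where $A$ is the dissipative operator and $B$ the projected quadratic term. We set $V=D(A^{1/2})$ and $\|u\|_V=\|A^{1/2}u\|$, and we write $\Pi_N$ for the projection onto frequencies $|k|\le N$. Fix an integer $m>d/2+2$ and a force $f\in H^m$. Throughout the paper we assume the following.
\begin{enumerate}
\item[(N1)] \emph{Lipschitz continuity.} The map $\sigma:H\to L_2(\ell^2;H)$ is bounded and Lipschitz.
\item[(N2)] \emph{Regularity.} It sends bounded subsets of $H^m$ to bounded subsets of $L_2(\ell^2;H^m)$.
\item[(N3)] \emph{Non-degeneracy.} There are numbers $g_0\le g_1\le\cdots$ and Borel maps $R_j:H\to L(\Pi_{2^j}H;\ell^2)$ such that $\sigma(u)R_j(u)z=z$ for $z\in\Pi_{2^j}H$, and $\|R_j(u)\|\le e^{g_j}$, for all $u\in H$.
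\item[(N4)] \emph{Balance with the dissipation.} $\displaystyle\sum_{j\ge0}\frac{1+g_{j+1}-g_j}{a(2^j)}<\infty$.
\end{enumerate}

\begin{remark}\label{rem:ex}
Let $(e_i)$ be an orthonormal basis of $H$ made of real Fourier modes, with wave vectors $k_i$. Take
\[
\sigma(u)\,\dd W=\sum_i q_i\phi_i(u)e_i\,\dd W^i,\qquad \sum_i|k_i|^{2m}q_i^2<\infty,
\]
with uniformly Lipschitz $\phi_i:H\to[1,2]$. Additive noise corresponds to $\phi_i\equiv1$. Conditions (N1)--(N4) hold in each of the following cases.\\
$a)$ $q_i\ge c|k_i|^{-s}$ for some $s$, and $a(r)\ge c\log^\beta(1+r)$ with $\beta>1$. This covers \eqref{Hall}, and \eqref{NS} with $a(r)=\nu r^{2\alpha}$ for every $\alpha\in(0,1]$ and $\nu>0$.\\
$b)$ $q_i\ge c\exp(-|k_i|^\beta)$ and $a(r)\ge cr^{2\alpha}$ with $0<\beta<2\alpha$.
\end{remark}

\begin{definition}[Leray--Hopf martingale solutions]\label{def:sol}
A Leray--Hopf martingale solution with initial datum $y\in H$ consists of a stochastic basis satisfying the usual conditions, a cylindrical Wiener process $W$, and an adapted process $u$ with paths in $C([0,\infty);H_w)\cap L^2_{loc}([0,\infty);V)$, such that:\\
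(i) $u_0=y$, and \eqref{eq} holds in integral form in $H^{-m}$;\\
(ii) with $I_t=\int_0^t\la u,\sigma(u)\dd W\ra$ and
\begin{equation}\label{En}
\En_t=\|u_t\|^2+\int_0^t\Big(2\|u\|_V^2-2\la f,u\ra-\|\sigma(u)\|_{\HS}^2\Big)\dd r-2I_t,
\end{equation}
almost surely
\begin{equation}\label{EI}
\En_t\le\En_s\quad\text{for all }t\ge s,\qquad\text{for }s=0\text{ and for a.e. }s>0.
\end{equation}
\end{definition}

From now on ``solution'' has this meaning. We call a deterministic time $s$ \emph{admissible} if almost surely $\En_t\le\En_s$ for all $t\ge s$. Since $\En$ is lower semicontinuous in $t$, it suffices to test rational $t$. The condition is thus jointly measurable, and by Fubini's theorem almost every $s$ is admissible.

Let $\Omega=C([0,\infty);H^{-m})$, with canonical process $\xi$ and canonical filtration $(\mathscr B_t)$. We denote by $\mathscr C(y)$ the set of laws on $\Omega$ of solutions with initial datum $y$.

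\begin{definition}[cf. \cite{FR08}]\label{def:markov}
A Markov family is a measurable map $y\mapsto\mathbf P_y\in\mathscr C(y)$ on $H$ with the following property. For each $y$ there is a Lebesgue null set $\mathcal T_y\subset(0,\infty)$ such that, for $s\notin\mathcal T_y$, the conditional law of $\xi_{s+\cdot}$ given $\mathscr B_s$ under $\mathbf P_y$ is almost surely $\mathbf P_{\xi_s}$.

We write $\Pk_t(y,\Gamma)=\mathbf P_y(\xi_t\in\Gamma)$. A probability measure $\mu$ on $H$ is invariant if $\mu\Pk_t=\mu$ for all $t\ge0$.
\end{definition}

\begin{theorem}\label{thm:mix}
Markov families exist for \eqref{NS} and for \eqref{Hall}. Every Markov family has a unique invariant measure $\mu$, and
\begin{equation}\label{mix}
\TV\big(\Pk_t(y,\cdot),\mu\big)\le C\big(1+\|y\|^2\big)e^{-\gamma t},\qquad y\in H,\quad t\ge0.
\end{equation}
The constants $C,\gamma>0$ do not depend on the family.
\end{theorem}

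The next result gives irreducibility from every finite-energy datum, and the strong Feller property at regular points. The perturbed initial data are only required to converge in $L^2$.

\begin{theorem}\label{thm:SF}
Let $t>0$.\\
i) Every solution satisfies $\PP(u_t\in O\cap H^m)>0$ for every non-empty open set $O\subset H$.\\
ii) For every Markov family and every $x\in H^m$,
\[
\TV\big(\Pk_t(y,\cdot),\Pk_t(x,\cdot)\big)\longrightarrow0\qquad\text{as }y\in H,\ \|y-x\|\to0.
\]
\end{theorem}

\begin{corollary}\label{cor}
The invariant measure of a Markov family has full support in $H$ and gives positive mass to $H^m$. The invariant measures of two Markov families are never mutually singular.
\end{corollary}

The last result does not involve the Markov property. Let $\mathrm{Reg}(u)$ be the open set of times that have a neighbourhood on which $\|u\|_m$ is bounded. On this set $u$ is continuous with values in $C^2(\mathbb T^d)$.

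\begin{theorem}\label{thm:reg}
There is a constant $c_0>0$ such that every solution, with any initial datum in $H$, satisfies
\[
\liminf_{t\to\infty}\frac{|\mathrm{Reg}(u)\cap[0,t]|}{t}\ge c_0\qquad\text{almost surely}.
\]
\end{theorem}

\begin{remark}
Our proofs also apply when $B=0$, and in that case the ranges of $\beta$ in Remark \ref{rem:ex} are optimal for Theorem \ref{thm:SF} ii). Indeed, for additive noise the Cameron--Martin theorem shows that the strong Feller property at time $t$ requires $\sup_i q_i^{-1}a(|k_i|)^{1/2}e^{-ta(|k_i|)}<\infty$. This fails for small $t$ at the endpoints $\beta=1$ in $a)$ and $\beta=2\alpha$ in $b)$.
\end{remark}

\begin{remark}
The almost sure form of \eqref{EI} is used in an essential way, and an almost sure inequality is also assumed for the exponential rate in \cite{Rom08}. It holds for all limits of Galerkin approximations. We make no claim about families that are only known to satisfy the super-martingale inequalities of \cite{FR08}. Nor do we claim that $\mu$ is independent of the family, or that $\mu(H^m)=1$.
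\end{remark}

\subsection{Notations}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $H$, and $H_w$ for $H$ with its weak topology. The space $H^s$ consists of the divergence-free, mean-zero fields (or pairs) with $\|u\|_s=\||\nabla|^su\|<\infty$, and $\la\cdot,\cdot\ra_s$ is its inner product. The Hilbert--Schmidt norm on $L_2(\ell^2;H)$ is $\|\cdot\|_{\HS}$. For probability measures, $\TV(\mu,\mu')=\sup_\Gamma|\mu(\Gamma)-\mu'(\Gamma)|$.

Put $\Pi_N^\perp=\mathrm{Id}-\Pi_N$, $a_*=a(1)$ and $a_j=a(2^j)$. In both models
\begin{equation}\label{gap}
\|u\|_V^2\ge a_*\|u\|^2,\qquad \|u\|_V^2\ge a(N)\|\Pi_N^\perp u\|^2,
\end{equation}
and (N4) gives $\sum_j1/a_j<\infty$. Constants may depend on the equation, including $m$, $f$ and $\sigma$, but never on the solution.

\subsection{Organization of the Paper}
Section \ref{sec:main} states three propositions and deduces Theorem \ref{thm:mix} from them. Section \ref{sec:cons} contains the proofs of Theorem \ref{thm:SF}, Corollary \ref{cor} and Theorem \ref{thm:reg}. The propositions are proved in Section \ref{sec:props}, and the estimates on $B$ in Appendix \ref{app}.

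\section{Main Idea and Proof of Theorem \ref{thm:mix}}\label{sec:main}

\subsection{Main ideas and propositions}
Suppose that $X$ is a regular solution and that $u$ solves the same equation with the extra drift $-a(N)\Pi_N(u-X)$. This drift damps the low modes of $u-X$ at rate $a(N)$, and the dissipation damps the high modes at the same rate. In the relative energy inequality, the non-linear term produces growth at a rate that depends on $X$ alone. We may therefore double $N$ repeatedly. A time of order $(1+g_{j+1}-g_j)/a_j$ spent at $N=2^j$ reduces $u-X$ enough to pay for the more expensive drift at the next level. By (N4) these times are summable.

The role of $X$ will be played by the Galerkin approximation
\begin{equation}\label{Gal}
\dd Y^n=\Pi_n\big(f-AY^n-B(Y^n)\big)\dd t+\Pi_n\sigma(Y^n)\,\dd W,\qquad Y^n_0=\Pi_nx.
\end{equation}
All that we need about the non-linear term is in the next lemma, which is proved in Appendix \ref{app}. Here $B(\cdot,\cdot)$ is the symmetric bilinear map with $B(u,u)=B(u)$.

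\begin{lemma}\label{lem:B}
For $u,z\in H$, $\phi\in H^m$ and every trigonometric polynomial $X\in H$,
\begin{align}
&|\la B(u,z),\phi\ra|\le C_0\|u\|\,\|z\|\,\|\phi\|_m,\qquad \|B(\phi)\|_1\le C\|\phi\|_m^2,\label{B1}\\
&\la B(X),X\ra=0,\qquad \la B(u),X\ra+\la B(X),u\ra=\la B(u-X),X\ra,\label{B2}\\
&|\la B(X),X\ra_m|\le\la AX,X\ra_m+C\big(1+\|X\|_m^4\big).\label{B3}
\end{align}
\end{lemma}

The coefficients of \eqref{Gal} are locally Lipschitz. By \eqref{B2} and It\^o's formula, the functional \eqref{En} computed along $Y^n$ is non-increasing. Hence \eqref{Gal} has a unique global solution.

The first two propositions collect the energy bounds and the selection argument.

\begin{proposition}\label{prop:energy}
There is $c_*>0$ with the following properties. Every solution with datum $y$ satisfies
\begin{equation}\label{mom}
\E\sup_{t\le T}\Big(\|u_t\|^2+\int_0^t\|u\|_V^2\,\dd r\Big)^2\le C_T\big(1+\|y\|^4\big),
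\end{equation}
and the same bound holds for \eqref{Gal} with $x=y$, uniformly in $n$. If $s$ is admissible, then almost surely
\begin{equation}\label{Lyap0}
\|u_t\|^2\le e^{-a_*(t-s)}\|u_s\|^2+c_*+2\int_s^te^{-a_*(t-r)}\dd I_r,\qquad t\ge s.
\end{equation}
In particular,
\begin{equation}\label{Lyap}
\E\|u_t\|^2\le e^{-a_*t}\|y\|^2+c_*.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:sel}
For each $y\in H$ the laws of the Galerkin approximations starting at $\Pi_ny$ are tight, and their limit points belong to $\mathscr C(y)$. If $u$ is a solution and $s$ is admissible, the conditional law of $u_{s+\cdot}$ given $(u_r)_{r\le s}$ belongs almost surely to $\mathscr C(u_s)$. There exists a Markov family.
\end{proposition}

The third proposition is the main step. The measure $\pi$ in it is a limit of the laws of $Y^n_T$, killed when $Y^n$ leaves a ball of $H^m$.

\begin{proposition}[Weak-strong log-Harnack inequality]\label{prop:Har}
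Let $x\in H^m$, $M=\|x\|_m+1$ and $T\in(0,1]$. There are a sub-probability measure $\pi=\pi_{x,T}$ on $H$, carried by $\mathcal K=\{z:\|z\|_m\le M\}$, and a constant $K=K(M,T)$ such that the following holds.\\
{\bf(I)} For $0<\varepsilon\le1$,
\begin{equation}\label{mass}
\pi\big(\{z:\|z-x\|\le\varepsilon\}\big)\ge1-C_MT\varepsilon^{-2}.
\end{equation}
{\bf(II)} For every $y\in H$, every solution $u$ with datum $y$, and every bounded Borel function $\varphi\ge0$ on $H$,
\begin{equation}\label{Har}
\int\varphi\,\dd\pi\le\log\E\exp\big(\varphi(u_T)\one_{\mathcal R}\big)+K\|x-y\|^2,
\end{equation}
where $\mathcal R=\{u_t\in\mathcal K\text{ for all }t\in[T/2,T]\}$.
\end{proposition}

We use \eqref{Har} with $\varphi=\lambda\one_\Gamma$, in two ways. First, it gives
\[
\lambda\pi(\Gamma)\le\log\big(1+e^\lambda\PP(\{u_T\in\Gamma\}\cap\mathcal R)\big)+K\|x-y\|^2.
\]
If $\pi(\Gamma)>0$, the choice $\lambda=(K\|x-y\|^2+\log2)/\pi(\Gamma)$ yields
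\begin{equation}\label{lower}
\PP\big(\{u_T\in\Gamma\}\cap\mathcal R\big)\ge\exp\Big(-\frac{K\|x-y\|^2+\log2}{\pi(\Gamma)}\Big).
\end{equation}
Second, Hoeffding's lemma gives $\log\E e^{\lambda\one_\Gamma(u_T)}\le\lambda\PP(u_T\in\Gamma)+\lambda^2/8$. Optimizing in $\lambda$, we get
\begin{equation}\label{upper}
\pi(\Gamma)\le\PP(u_T\in\Gamma)+\sqrt{K/2}\,\|x-y\|.
\end{equation}

By \eqref{mass} we can fix $h\in(0,1]$ such that $\pi_0:=\pi_{0,h}$ has mass at least $1/2$. We write $K_0=K(1,h)$ and $q=e^{-a_*h}$.

\subsection{Exponential mixing}

\begin{proof}[\bf Proof of Theorem \ref{thm:mix}]
Existence is part of Proposition \ref{prop:sel}. Fix a Markov family.

\medskip\noindent$\bullet$ {\bf I. Overlap.}
Let $\Sigma_0=4c_*/(1-q)$ and $\delta=\exp(-4(K_0\Sigma_0+\log2))$. Suppose that $\Sigma:=\|y\|^2+\|y'\|^2\le\Sigma_0$. For every Borel set $\Gamma$, either $\pi_0(\Gamma)\ge1/4$ or $\pi_0(\Gamma^c)\ge1/4$. By \eqref{lower}, $\Pk_h(y',\Gamma)\ge\delta$ in the first case and $\Pk_h(y,\Gamma^c)\ge\delta$ in the second. In both cases $\Pk_h(y,\Gamma)-\Pk_h(y',\Gamma)\le1-\delta$. Thus
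\begin{equation}\label{overlap}
\TV\big(\Pk_h(y,\cdot),\Pk_h(y',\cdot)\big)\le1-\delta.
\end{equation}

\noindent$\bullet$ {\bf II. Contraction for the kernel $\Pk_h$.}
This step is Harris' theorem, in the form of \cite{HM11}. Put $\varepsilon_*=\delta/(4c_*)$, and for a signed measure $\varsigma$ let
\[
\|\varsigma\|_*=\int\big(\tfrac12+\varepsilon_*\|z\|^2\big)|\varsigma|(\dd z).
\]
For arbitrary $y,y'\in H$, \eqref{Lyap} gives
\[
\|\Pk_h(y,\cdot)-\Pk_h(y',\cdot)\|_*\le\TV\big(\Pk_h(y,\cdot),\Pk_h(y',\cdot)\big)+\varepsilon_*(q\Sigma+2c_*).
\]
If $\Sigma\le\Sigma_0$, the right-hand side is at most $1-\delta/2+q\varepsilon_*\Sigma$ by \eqref{overlap}. If $\Sigma>\Sigma_0$, it is at most $1+\frac{1+q}2\varepsilon_*\Sigma$. In either case it is at most $\vartheta(1+\varepsilon_*\Sigma)$, where
\[
\vartheta=\max\Big\{1-\frac\delta2,\ q,\ \frac{1+\frac{1+q}{2}\varepsilon_*\Sigma_0}{1+\varepsilon_*\Sigma_0}\Big\}<1.
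\]
Let $\mu_1\ne\mu_2$ be probability measures with finite second moment. Write $\mu_1-\mu_2=\varsigma_+-\varsigma_-$ for the Jordan decomposition, and integrate the last bound against $\varsigma_+(\dd y)\varsigma_-(\dd y')/\varsigma_+(H)$. This gives
\[
\|\mu_1\Pk_h-\mu_2\Pk_h\|_*\le\vartheta\|\mu_1-\mu_2\|_*.
\]
Such measures form a complete metric space, which $\Pk_h$ preserves. Hence $\Pk_h$ has a fixed point $\mu$ there, and $\int\|z\|^2\mu(\dd z)\le c_*/(1-q)$. Using \eqref{Lyap} again,
\begin{equation}\label{disc}
\TV\big(\Pk_s(y,\cdot)\Pk_h^n,\mu\big)\le C(1+\|y\|^2)\vartheta^n,\qquad s\ge0,\ n\ge0.
\end{equation}

\noindent$\bullet$ {\bf III. Passage to all times.}
The set $\mathcal S_y=\{s>0:s+ih\notin\mathcal T_y\text{ for all integers }i\ge0\}$ has full measure. For $s\in\mathcal S_y$, Definition \ref{def:markov} gives
\begin{equation}\label{CK}
\Pk_{s+nh+r}(y,\cdot)=\Pk_s(y,\cdot)\Pk_h^n\Pk_r,\qquad n\ge0,\ r\ge0.
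\end{equation}
In particular $\Pk_{s+nh}(y,\cdot)\to\mu$ in total variation. Given $r>0$, choose $s$ so that both $s$ and $s+r$ lie in $\mathcal S_y$. Then
\[
\mu\Pk_r=\lim_n\Pk_{s+nh}(y,\cdot)\Pk_r=\lim_n\Pk_{s+r+nh}(y,\cdot)=\mu,
\]
so $\mu$ is invariant.

For $t\ge h$, choose $s\in\mathcal S_y\cap(0,h)$ and write $t=s+nh+r$ with $0\le r<h$. Markov kernels do not increase $\TV$, so \eqref{disc} and \eqref{CK} give \eqref{mix} with $\gamma=h^{-1}\log(1/\vartheta)$. For $t<h$ it is enough to enlarge $C$. Finally, \eqref{mix} and dominated convergence show that every invariant probability measure equals $\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:SF} and Theorem \ref{thm:reg}}\label{sec:cons}

\subsection{Irreducibility and the strong Feller property}

\begin{proof}[\bf Proof of Theorem \ref{thm:SF}]
i) Choose $x\in O\cap H^m$. By \eqref{mass}, $\pi_{x,T}(O\cap H^m)>0$ for all small $T>0$. Choose such a $T<t$ for which $s=t-T$ is admissible. By Proposition \ref{prop:sel}, we can apply \eqref{lower} conditionally on $(u_r)_{r\le s}$. The conditional probability of $\{u_t\in O\cap H^m\}$ is therefore almost surely positive.

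ii) Let $\pi=\pi_{x,T}$. By \eqref{upper} with $y=x$ we have $\pi\le\Pk_T(x,\cdot)$. Hence \eqref{mass}, and then \eqref{upper} for general $y$, give
\[
\Pk_T(x,\Gamma)\le1-\pi(\Gamma^c)\le\pi(\Gamma)+C_MT\le\Pk_T(y,\Gamma)+C_MT+\sqrt{K/2}\,\|x-y\|.
\]
Let $y_i\to x$ in $H$, and take $T<\min(t,1)$ outside the null set $\mathcal T_x\cup\bigcup_i\mathcal T_{y_i}$. Composing with $\Pk_{t-T}$, we obtain
\[
\limsup_{i\to\infty}\TV\big(\Pk_t(y_i,\cdot),\Pk_t(x,\cdot)\big)\le C_MT.
\]
Since $T$ can be taken arbitrarily small, the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The first assertion follows from $\mu=\mu\Pk_h$ and Theorem \ref{thm:SF} i). By \eqref{lower}, the non-zero measure $\pi_0$ is absolutely continuous with respect to $\mu\Pk_h=\mu$. As $\pi_0$ does not depend on the family, the second assertion follows.
\end{proof}

\subsection{Density of regular times}

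\begin{proof}[\bf Proof of Theorem \ref{thm:reg}]
Choose $s_0\in(0,h)$ such that all the times $s_i=s_0+ih$ are admissible. Put
\[
\mathcal R_i=\big\{\|u_t\|_m\le1\text{ for all }t\in[s_i+h/2,s_{i+1}]\big\},\qquad \mathscr G_i=\sigma(u_r:r\le s_i).
\]
Then $\mathcal R_i\in\mathscr G_{i+1}$. Proposition \ref{prop:sel} and \eqref{lower}, with $\Gamma=H$, give
\[
\PP(\mathcal R_i\,|\,\mathscr G_i)\ge\tfrac14\exp\big(-2K_0\|u_{s_i}\|^2\big).
\]
By \eqref{Lyap0}, $\|u_{s_{i+1}}\|^2\le q\|u_{s_i}\|^2+c_*+D_i$, where the $D_i$ are martingale differences. Their variances are bounded by (N1) and \eqref{Lyap}. The strong law of large numbers for martingales therefore gives
\[
\limsup_{n\to\infty}\frac1n\sum_{i<n}\|u_{s_i}\|^2\le\frac{c_*}{1-q}\qquad\text{a.s.}
\]
Apply the same law to $\one_{\mathcal R_i}-\PP(\mathcal R_i|\mathscr G_i)$ and use Jensen's inequality. We obtain
\[
\liminf_{n\to\infty}\frac1n\sum_{i<n}\one_{\mathcal R_i}\ge\frac14\exp\Big(-\frac{2K_0c_*}{1-q}\Big)=:2c_0\qquad\text{a.s.}
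\]
On $\mathcal R_i$ the interval $(s_i+h/2,s_{i+1})$, of length $h/2$, lies in $\mathrm{Reg}(u)$. This proves the theorem.
\end{proof}

\section{Proof of Propositions \ref{prop:energy}, \ref{prop:sel} and \ref{prop:Har}}\label{sec:props}

\subsection{Energy estimates}
We first show that the energy inequality can be multiplied by an increasing weight.

\begin{lemma}\label{lem:w}
Let $\Phi=\En+S$, where $S$ is a continuous semimartingale. Let $w$ be a deterministic, positive, non-decreasing and locally Lipschitz function. If $s$ is admissible, then almost surely, for all $t\ge s$,
\[
w(t)\Phi_t\le w(s)\Phi_s+\int_s^tw'\Phi\,\dd r+\int_s^tw\,\dd S.
\]
\end{lemma}
\begin{proof}
By \eqref{EI},
\[
w(t)\En_t=w(s)\En_t+\int_s^tw'(r)\En_t\,\dd r\le w(s)\En_s+\int_s^tw'(r)\En_r\,\dd r.
\]
Add the integration by parts formula for $wS$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:energy}]
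Put $C_1=\|f\|^2/a_*+\sup\|\sigma\|_{\HS}^2$ and $c_*=C_1/a_*$. By \eqref{gap},
\[
-2\|u\|_V^2+2\la f,u\ra+\|\sigma(u)\|_{\HS}^2\le-\|u\|_V^2+C_1\le-a_*\|u\|^2+C_1.
\]
Thus \eqref{EI} with $s=0$ gives
\[
\|u_t\|^2+\int_0^t\|u\|_V^2\,\dd r\le\|y\|^2+C_1t+2I_t,\qquad \la I\ra_t\le C_1\int_0^t\|u\|^2\dd r.
\]
Stop when $|I|$ reaches a level $L$, and let $U_L<\infty$ be the stopped version of the left-hand side of \eqref{mom}. Doob's inequality gives $U_L\le C_T(1+\|y\|^4)+C_TU_L^{1/2}$. Letting $L\to\infty$ proves \eqref{mom}. The same argument applies to $Y^n$.

Lemma \ref{lem:w} with $\Phi=\|u\|^2$ and $w(t)=e^{a_*t}$ gives \eqref{Lyap0}. Taking expectations with $s=0$ gives \eqref{Lyap}.
\end{proof}

\subsection{Markov selection}
We use the following form of Krylov's selection theorem.

\begin{lemma}[\cite{FR08}, Theorem 2.8]\label{lem:FR}
Let $y\mapsto\mathscr C(y)$ be a measurable map from $H$ to the non-empty, convex, compact sets of probability measures on $\Omega$. Assume that all these measures are carried by $C([0,\infty);H_w)$. Assume also that for each $y$, each $\mathbf P\in\mathscr C(y)$ and almost every $s$:\\
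(disintegration) the conditional law of $\xi_{s+\cdot}$ given $\mathscr B_s$ lies almost surely in $\mathscr C(\xi_s)$;\\
(reconstruction) every measure that agrees with $\mathbf P$ on $\mathscr B_s$, and has the disintegration property at $s$, lies in $\mathscr C(y)$.\\
Then there is a measurable selection with the property in Definition \ref{def:markov}.
\end{lemma}

\begin{proof}[\bf Proof of Proposition \ref{prop:sel}]\

\medskip\noindent$\bullet$ {\bf I. Description on path space.}
Let $\Omega_0$ be the Borel set of paths in $\Omega$ that belong to $L^\infty_{loc}([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$. Such paths are weakly continuous in $H$. For $\omega\in\Omega_0$ define
\begin{align*}
\mathbf M^i_t(\omega)&=\la\omega_t-\omega_0,e_i\ra-\int_0^t\la f-A\omega-B(\omega),e_i\ra\,\dd r,\\
I^N_t(\omega)&=\tfrac12\|\Pi_N\omega_t\|^2-\tfrac12\|\Pi_N\omega_0\|^2
-\int_0^t\Big(\la f-A\omega-B(\omega),\Pi_N\omega\ra+\tfrac12\|\Pi_N\sigma(\omega)\|_{\HS}^2\Big)\dd r,
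\end{align*}
with $(e_i)$ as in Remark \ref{rem:ex}. If $u$ has paths in $\Omega_0$ and solves \eqref{eq}, It\^o's formula gives $I^N_t(u)=\int_0^t\la\Pi_Nu,\sigma(u)\dd W\ra$. By \eqref{gap},
\begin{equation}\label{tail}
\la I-I^N(u)\ra_t\le\frac{C_1}{a(N)}\int_0^t\|u\|_V^2\,\dd r.
\end{equation}
Recall that $\sum_j1/a_j<\infty$. Localization and Doob's inequality then show that $I^{2^j}(u)\to I$ almost surely, locally uniformly in time.

Accordingly, we define $I(\omega)=\lim_jI^{2^j}(\omega)$ whenever this limit exists locally uniformly, and we define $\En(\omega)$ by \eqref{En}. Let $\Omega_{LH}$ be the Borel set of those $\omega\in\Omega_0$ for which the limit exists and \eqref{EI} holds. By the martingale representation theorem \cite[Theorem 8.2]{DZ92}, a measure $\mathbf P$ belongs to $\mathscr C(y)$ if and only if
\begin{enumerate}
\item[(a)] $\mathbf P(\Omega_0)=1$ and $\mathbf P(\xi_0=y)=1$;
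\item[(b)] all the processes $\mathbf M^i$ and $\mathbf M^i\mathbf M^l-\int_0^\cdot\la\sigma(\xi)^*e_i,\sigma(\xi)^*e_l\ra_{\ell^2}\dd r$ are $(\mathscr B_t)$-martingales;
\item[(c)] $\mathbf P(\Omega_{LH})=1$.
\end{enumerate}
In particular $\mathscr C(y)$ is convex.

\medskip\noindent$\bullet$ {\bf II. Disintegration and reconstruction.}
Conditions (a) and (b) are preserved by conditioning and by concatenation at a fixed time; see \cite[Theorems 1.2.10 and 6.1.2]{SV79}. For (c), note that each $I^N$ is an additive functional, so that
\[
\En_{s+t}(\omega)-\En_s(\omega)=\En_t(\omega_{s+\cdot})-\En_0(\omega_{s+\cdot}).
\]
If $s$ is admissible, it follows that $\xi_{s+\cdot}\in\Omega_{LH}$ almost surely. This proves disintegration at every admissible time.

Conversely, suppose that a path meets the conditions defining $\Omega_{LH}$ on $[0,s]$, and that its shift by $s$ lies in $\Omega_{LH}$. Then $\En_t\le\En_s\le\En_r$ for all $t\ge s$, for $r=0$ and for almost every $r<s$. The whole path thus lies in $\Omega_{LH}$. This proves reconstruction.

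\medskip\noindent$\bullet$ {\bf III. Compactness.}
Let $y_n\to y$ in $H$. Let $u^n$ be either a sequence of solutions with data $y_n$, or the Galerkin approximations with $y_n=\Pi_ny$. We claim that, along a subsequence, the laws of $u^n$ converge to an element of $\mathscr C(y)$.

Let $J^n=\int_0^\cdot\la u^n,\sigma(u^n)\dd W\ra$. By \eqref{mom}, \eqref{B1} and Kolmogorov's criterion, on each bounded time interval $u^n$ is bounded in probability in
\[
L^\infty_tH\cap L^2_tV\cap C^{1/8}_tH^{-m},
\]
and $J^n$ is bounded in probability in $C^{1/8}_t$. By the Arzel\`a--Ascoli theorem and \eqref{gap}, the pairs $(u^n,J^n)$ are tight in $\mathcal X\times C[0,\infty)$, where $\mathcal X=\Omega\cap L^2_{loc}([0,\infty);H)$. As in \cite{CD24}, we apply Skorokhod's theorem to the pair. We may thus assume that $(u^n,J^n)\to(u,J)$ almost surely.

Fatou's lemma gives (a) for the law of $u$. By \eqref{B1} and (N1), the functionals in (b) and the functionals $I^N$ are continuous on $\mathcal X$. Under the approximating laws the processes in (b) are martingales; in the Galerkin case this holds once $e_i,e_l\in\Pi_nH$. They have uniformly bounded moments, because $\sigma$ is bounded. Hence (b) passes to the limit.

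The estimate \eqref{tail} also holds for the Galerkin approximations with $n\ge N$. Together with \eqref{mom} it gives
\[
\E\sup_{t\le T}|J^n_t-I^N_t(u^n)|^2\le C/a(N).
\]
Letting $n\to\infty$ and then $N=2^j\to\infty$, we find that $J=I(u)$ almost surely.

Finally, fix a sample point. Along a further subsequence, $u^n_s\to u_s$ in $H$ for $s=0$ and for almost every $s$. In the energy inequality for $(u^n,J^n)$ between such an $s$ and any $t\ge s$, the expression $\|u^n_t\|^2+2\int_s^t\|u^n\|_V^2\dd r$ is lower semicontinuous, and all other terms converge. This gives (c) and proves the claim.

The claim shows that $\mathscr C(y)$ is non-empty and compact. By \cite[Lemma 12.1.8]{SV79}, it also shows that $y\mapsto\mathscr C(y)$ is measurable. Lemma \ref{lem:FR} completes the proof.
\end{proof}

\subsection{The log-Harnack inequality}

\begin{proof}[\bf Proof of Proposition \ref{prop:Har}]\

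\medskip\noindent$\bullet$ {\bf I. The measure $\pi$.}
Let $\tau_n$ be the first time at which $\|Y^n\|_m\ge M$. It\^o's formula in $H^m$, together with \eqref{B3} and (N2), gives
\[
\|Y^n_{T\wedge\tau_n}\|_m^2\le\|x\|_m^2+C_MT+Z^n,\qquad \E|Z^n|^2\le C_MT,
\]
where $Z^n$ is the stopped stochastic integral. Since $M^2-\|x\|_m^2\ge1$, Chebyshev's inequality gives $\PP(\tau_n\le T)\le C_MT$. Before $\tau_n$ the drift in \eqref{Gal} is bounded in $H$, uniformly in $n$. Hence also $\E\|Y^n_{T\wedge\tau_n}-\Pi_nx\|^2\le C_MT$.

The measures $\pi^n(\Gamma)=\PP(Y^n_T\in\Gamma,\ \tau_n>T)$ are carried by $\mathcal K$, which is compact in $H$. Fix a subsequence along which they converge weakly, and call the limit $\pi$. The two estimates above and the portmanteau theorem for closed sets give \eqref{mass}. Note that $\pi$ has been chosen without reference to $u$.

\medskip\noindent$\bullet$ {\bf II. The frequency schedule.}
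Put
\[
\Lambda=2C_0M+2\operatorname{Lip}(\sigma)^2+1,\qquad \ell_j=\frac{2(g_{j+1}-g_j)+\log4}{a_j}.
\]
By (N4) there is $j_0=j_0(M,T)$ such that $a_{j_0}\ge2\Lambda$ and $\sum_{j\ge j_0}\ell_j\le T/2$. We shall prove \eqref{Har} with
\[
K=C_a4^{j_0}e^{2g_{j_0}}.
\]
Set $t_{j_0}=0$ and $t_{j+1}=t_j+\ell_j$. Fix an integer $j_1>j_0$. Let $j(t)=j$ on $[t_j,t_{j+1})$ for $j_0\le j<j_1$, and let $j(t)=j_1$ for $t\ge t_{j_1}$. Define
\[
N(t)=2^{j(t)},\qquad \lambda(t)=a_{j(t)},\qquad w(t)=\exp\int_0^t\lambda\,\dd r.
\]
Then $w(t_j)=4^{j-j_0}e^{2(g_j-g_{j_0})}$ for $j_0\le j\le j_1$. Since $a_j\le C_a4^j$, we obtain
\begin{equation}\label{w}
\lambda(t)e^{2g_{j(t)}}\le Kw(t)\quad\text{for all }t,\qquad w(t)\ge4^{j_1-j_0}\quad\text{for }t\ge T/2.
\end{equation}

\noindent$\bullet$ {\bf III. The change of measure.}
Let $u$ be any solution with datum $y$. Fix $n\ge2^{j_1}$ and $L>0$. On the stochastic basis of $u$, solve the following equation in $\Pi_nH$:
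\begin{equation}\label{X}
\dd X=\Pi_n\big(f-AX-B(X)\big)\dd t+\Pi_n\sigma(X)\big(\dd W+\theta\,\dd t\big),\qquad X_0=\Pi_nx.
\end{equation}
Here, with $\rho=u-X$,
\[
\theta_t=R_{j(t)}(u_t)F_t,\qquad F_t=\lambda(t)\,\Pi_{N(t)}\rho_t\,\one_{\{t<\zeta\}},
\]
and
\[
\zeta=T\wedge\inf\Big\{t:\ \|X_t\|_m\ge M\ \text{ or }\int_0^t\|\theta\|_{\ell^2}^2\dd r\ge L\Big\}.
\]
Up to time $\zeta$ this is a finite-dimensional equation with progressively measurable coefficients. They are locally Lipschitz in $X$, with constants controlled by the continuous process $\|\Pi_nu_t\|$. So there is a unique solution up to $\zeta$, and afterwards we continue it with $\theta=0$. By (N3) and \eqref{w},
\begin{equation}\label{theta}
\sigma(u_t)\theta_t=F_t,\qquad \|\theta_t\|_{\ell^2}^2\le K\lambda(t)w(t)\|\rho_t\|^2\one_{\{t<\zeta\}}.
\end{equation}

As $\int_0^T\|\theta\|_{\ell^2}^2\dd r\le L$, Girsanov's theorem applies. The measure
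\[
\dd\tilde\PP=\exp\Big(-\int_0^T\la\theta,\dd W\ra_{\ell^2}-\frac12\int_0^T\|\theta\|_{\ell^2}^2\dd r\Big)\dd\PP
\]
is a probability equivalent to $\PP$, and $\tilde W=W+\int_0^\cdot\theta\,\dd r$ is a cylindrical Wiener process under it. Moreover,
\begin{equation}\label{ent}
\tilde\E\log\frac{\dd\tilde\PP}{\dd\PP}=\frac12\tilde\E\int_0^T\|\theta\|_{\ell^2}^2\dd r.
\end{equation}
Under $\tilde\PP$, equation \eqref{X} is \eqref{Gal} driven by $\tilde W$, so $X$ has the law of $Y^n$ on $[0,T]$. The process $u$ satisfies
\[
\dd u=\big(f-Au-B(u)-F\big)\dd t+\sigma(u)\,\dd\tilde W.
\]
Since the two measures are equivalent, \eqref{EI} and Lemma \ref{lem:w} hold $\tilde\PP$-almost surely.

\medskip\noindent$\bullet$ {\bf IV. The relative energy inequality.}
Write $\sigma_u=\sigma(u)$ and $\sigma_X=\Pi_n\sigma(X)$. The definition \eqref{En}, and It\^o's formula in the finite-dimensional space $\Pi_nH$, give
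\begin{align*}
\dd\big(\|u\|^2-\En\big)&=\big(2\la f-F,u\ra-2\|u\|_V^2+\|\sigma_u\|_{\HS}^2\big)\dd t+2\la u,\sigma_u\dd\tilde W\ra,\\
\dd\|X\|^2&=\big(2\la f,X\ra-2\|X\|_V^2+\|\sigma_X\|_{\HS}^2\big)\dd t+2\la X,\sigma_X\dd\tilde W\ra,\\
\dd\la u,X\ra&=\big(\la f-F-B(u),X\ra+\la u,\Pi_n(f-B(X))\ra-2\la u,AX\ra+\la\sigma_u,\sigma_X\ra_{\HS}\big)\dd t\\
&\qquad+\la X,\sigma_u\dd\tilde W\ra+\la u,\sigma_X\dd\tilde W\ra.
\end{align*}
Add the first two identities and subtract twice the third. Using \eqref{B2} and $\Pi_n^\perp u=\Pi_n^\perp\rho$, we get
\begin{equation}\label{rel}
\dd\big(\|\rho\|^2-\En\big)=G\,\dd t+\dd Z,\qquad \dd Z=2\la\rho,(\sigma_u-\sigma_X)\dd\tilde W\ra,
\end{equation}
where
\[
G=-2\|\rho\|_V^2-2\la F,\rho\ra+2\la B(\rho),X\ra+2\la\Pi_n^\perp(f-B(X)),\rho\ra+\|\sigma_u-\sigma_X\|_{\HS}^2.
\]

Let $t<\zeta$. By \eqref{gap} and the definition of $F$,
\[
\|\rho\|_V^2+\la F,\rho\ra\ge\lambda\|\Pi_N^\perp\rho\|^2+\lambda\|\Pi_N\rho\|^2=\lambda\|\rho\|^2.
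\]
Since $\|X\|_m\le M$, the other three terms of $G$ are bounded, using \eqref{B1}, (N1) and (N2), by
\[
\Lambda\|\rho\|^2+\|\Pi_n^\perp(f-B(X))\|^2+2\|\Pi_n^\perp\sigma(X)\|_{\HS}^2\le\Lambda\|\rho\|^2+C_Mn^{-2}.
\]
As $\Lambda\le\lambda/2$, it follows that $G\le-\frac32\lambda\|\rho\|^2+C_Mn^{-2}$ for $t<\zeta$.

Apply Lemma \ref{lem:w} to $\Phi=\|\rho\|^2$ with $s=0$, and recall that $w'=\lambda w$. Almost surely, for all $t\le\zeta$,
\[
w(t)\|\rho_t\|^2+\frac12\int_0^t\lambda w\|\rho\|^2\dd r\le r_n+\int_0^tw\,\dd Z,
\]
where $r_n=\|y-\Pi_nx\|^2+C_Mw(T)n^{-2}$. The right-hand side, stopped at $\zeta$, is a non-negative $\tilde\PP$-local martingale, hence a super-martingale. Therefore
\begin{equation}\label{key}
\tilde\E\Big[w(\zeta)\|\rho_\zeta\|^2+\frac12\int_0^\zeta\lambda w\|\rho\|^2\dd r\Big]\le r_n.
\end{equation}
Combining \eqref{key} with \eqref{theta}, and then with \eqref{w} and $\lambda\ge2$, we obtain
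\begin{align}
\tilde\E\int_0^T\|\theta\|_{\ell^2}^2\dd r&\le2Kr_n,\label{cost}\\
\tilde\E\Big[\one_{\{\zeta=T\}}\Big(\|\rho_T\|^2+\int_{T/2}^T\|\rho\|^2\dd r\Big)\Big]&\le4^{j_0-j_1}r_n.\label{close}
\end{align}

\noindent$\bullet$ {\bf V. Passage to the limit.}
Let $\varphi\ge0$ be bounded and Lipschitz on $H$. For $\varepsilon>0$ put
\[
D=\Big(\int_{T/2}^T\operatorname{dist}_H(u_t,\mathcal K)^2\dd t\Big)^{1/2},\qquad \chi_\varepsilon=(1-D/\varepsilon)_+,
\]
and consider the events
\[
\mathcal A=\Big\{\sup_{t\le T}\|X_t\|_m<M\Big\},\qquad \mathcal A'=\Big\{\int_0^T\|\theta\|_{\ell^2}^2\dd r<L\Big\}.
\]
By \eqref{cost}, the complement of $\mathcal A'$ has $\tilde\PP$-probability at most $2Kr_n/L$. On $\mathcal A\cap\mathcal A'$ we have $\zeta=T$ and $D\le\|\rho\|_{L^2(T/2,T;H)}$. On this event, therefore,
\[
\varphi(X_T)\le\varphi(u_T)\chi_\varepsilon+\operatorname{Lip}(\varphi)\|\rho_T\|+\varepsilon^{-1}\|\varphi\|_\infty\|\rho\|_{L^2(T/2,T;H)}.
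\]
Since $X$ has the law of $Y^n$ under $\tilde\PP$, \eqref{close} gives
\[
\int\varphi\,\dd\pi^n=\tilde\E\big[\varphi(X_T)\one_{\mathcal A}\big]\le\tilde\E\big[\varphi(u_T)\chi_\varepsilon\big]+C_{\varphi,\varepsilon}2^{j_0-j_1}r_n^{1/2}+\frac{2K\|\varphi\|_\infty r_n}{L}.
\]
Every bounded random variable $\Psi$ satisfies $\tilde\E\Psi\le\log\E e^\Psi+\tilde\E\log(\dd\tilde\PP/\dd\PP)$. With \eqref{ent} and \eqref{cost}, we arrive at
\[
\int\varphi\,\dd\pi^n\le\log\E e^{\varphi(u_T)\chi_\varepsilon}+Kr_n+C_{\varphi,\varepsilon}2^{j_0-j_1}r_n^{1/2}+\frac{2K\|\varphi\|_\infty r_n}{L}.
\]

The auxiliary objects $X$ and $\tilde\PP$ no longer appear. First let $L\to\infty$. Then let $n\to\infty$ along the subsequence of Step I, with $j_1$ fixed, so that $r_n\to\|x-y\|^2$. Next let $j_1\to\infty$, and finally $\varepsilon\to0$. In the last limit $\chi_\varepsilon\to\one_{\{D=0\}}$. Moreover $\{D=0\}=\mathcal R$, because $u$ is weakly continuous and $\mathcal K$ is weakly closed. This proves \eqref{Har} for Lipschitz $\varphi$.

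A bounded Borel function $\varphi\ge0$ is the limit of uniformly bounded non-negative Lipschitz functions, almost everywhere for the finite measure $\pi+\mathrm{Law}(u_T)$. Dominated convergence gives the general case.
\end{proof}

\appendix
\section{Estimates for the non-linear terms}\label{app}

\begin{proof}[\bf Proof of Lemma \ref{lem:B}]
For \eqref{NS} we have $\la B(u),\phi\ra=-\int u_iu_j\partial_j\phi_i\,\dd x$. For \eqref{Hall}, the identity $\nabla\times((\nabla\times b)\times b)=\nabla\times\operatorname{div}(b\otimes b)$ gives
\[
\la B(v,b),(\phi,\psi)\ra=\int\Big((b_ib_j-v_iv_j)\partial_j\phi_i+(v_ib_j-b_iv_j)\partial_j\psi_i-\kappa\,b_ib_j\partial_j(\nabla\times\psi)_i\Big)\dd x,
\]
where $B(v,b)$ means $B(u)$ at $u=(v,b)$. These formulas define $B$ on $H$. Since $H^m\subset C^2$, they give the first bound in \eqref{B1}. The second holds because $B$ involves at most two derivatives of a product, $H^m$ is an algebra, and $m\ge3$.

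The identity $\la B(X),X\ra=0$ follows by integration by parts. For the Hall term one uses $((\nabla\times b)\times b)\cdot(\nabla\times b)=0$. Apply this identity to $X+sY$ and take the coefficient of $s$:
\begin{equation}\label{pol}
\la B(X),Y\ra+2\la B(X,Y),X\ra=0.
\end{equation}
By \eqref{B1}, this extends from trigonometric polynomials to all $Y\in H$. With $Y=u-X$ we get
\[
\la B(u),X\ra=2\la B(X,Y),X\ra+\la B(Y),X\ra=-\la B(X),u\ra+\la B(Y),X\ra,
\]
which is \eqref{B2}.

For \eqref{B3}, note that $\la B(X),X\ra_m$ is a linear combination of the terms $\la\partial^{\mathsf i}B(X),\partial^{\mathsf i}X\ra$ over multi-indices with $|\mathsf i|=m$. Leibniz' rule gives
\[
\partial^{\mathsf i}B(X)=2B(X,\partial^{\mathsf i}X)+\sum_{0<\mathsf j<\mathsf i}\binom{\mathsf i}{\mathsf j}B(\partial^{\mathsf j}X,\partial^{\mathsf i-\mathsf j}X).
\]
By \eqref{pol} with the roles of the two fields exchanged, and by \eqref{B1},
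\[
|2\la B(X,\partial^{\mathsf i}X),\partial^{\mathsf i}X\ra|=|\la B(\partial^{\mathsf i}X),X\ra|\le C\|X\|_m^3.
\]
In the remaining terms each factor carries at least one derivative. The Gagliardo--Nirenberg product inequality, applied to $\nabla X\in H^{m-1}\cap L^\infty$, gives
\[
\big\|\nabla(\partial^{\mathsf j}X\otimes\partial^{\mathsf i-\mathsf j}X)\big\|_{L^2}\le C\|\nabla X\|_{L^\infty}\|X\|_m\le C\|X\|_m^2.
\]
So the first-order part of $B$ contributes at most $C\|X\|_m^3$, which proves \eqref{B3} for \eqref{NS}.

For \eqref{Hall}, write $X=(v,b)$ and move the outer curl of the Hall term onto $\partial^{\mathsf i}b$. This term then contributes at most
\[
C\|X\|_m^2\|b\|_{m+1}\le\eta\|b\|_{m+1}^2+C\|X\|_m^4\le\la AX,X\ra_m+C\|X\|_m^4.\qedhere
\]
\end{proof}

\end{document}
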